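\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\HW}{\mathcal{HW}}
\newcommand{\vac}{|0\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ang}[1]{\langle#1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}

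\begin{document}

\begin{center}
\begin{large}
\textbf{Factorization for regular chiral vertex operator algebras:\\
a short proof over the projective line}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 3ex

\begin{small}
\noindent\textbf{Abstract:}
We give a short proof of the theorem of Nagatomo and Tsuchiya that sheaves of covacua over the projective line factorize
along the boundary of the moduli space, are recovered near it by glueing, and are locally free.
The main step is to show that a certain space of functionals is a module for the vertex operator algebra.
We obtain this by multiplying the test functions in the Borcherds identity by a cut-off polynomial.
Correlation functions, propagation of vacua and fermionic spanning sets are not needed.
\end{small}

\tableofcontents

\section*{Introduction}

This paper gives a short proof of the main theorem of Nagatomo and Tsuchiya \cite{NT}.
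Let $V$ be a chiral vertex operator algebra which is regular in their sense, and let $L_i$ be its simple modules.
Pinch a pointed projective line into two lines meeting at a node. The theorem says that the covacua of the nodal curve are
\[
\bigoplus_i\calv^A(L_i)\otimes\calv^B(L_i^\dagger),
\]
where $L_i$ and its dual are inserted at the two branches of the node. It also says that this decomposition extends to the formal
neighborhood of the boundary, compatibly with the connection, and that the sheaf of covacua is locally free.

The prototype is the theorem of \cite{TUY} for affine Lie algebras.
The theorem of \cite{NT} was extended to all genera by Damiolini, Gibney and Tarasca \cite{DGT}, and Gui \cite{Gu} gave an analytic treatment.
Damiolini, Gibney and Krashen \cite{DGK1}, \cite{DGK2} found versions without semisimplicity.
Recently Griffin \cite{Gr} removed the finiteness assumptions from factorization, and Liu \cite{Liu2} treated factorization and glueing
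in genus zero for rational $V$ whose simple modules are $C_1$-cofinite.

The difficulty lies in one step. On the nodal curve one divides only by currents which are regular at the node,
and one must show that this amounts to inserting an induced module there.
For induction of Lie algebras this would be formal. But a module for the current Lie algebra need not satisfy the associativity formula
\cite[Proposition A.2]{HLLZ}, so this formula has to be verified.
In \cite[\S\S\,5.3--5.7 and Proposition 7.2.2]{NT} it is verified by constructing all current correlation functions, with their symmetry and
operator product expansions. The proof in \cite{DGT} follows \cite{NT} and uses spanning sets of PBW type.
In \cite{Gu} and \cite{GZ} a module structure is obtained by propagation. In \cite{Gr}, and for three points in \cite{Liu1}, one works
inductively with words in the modes.

We replace this step by the following observation (Lemma \ref{lem:cutoff}).
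The functionals in question see only finitely many Laurent coefficients of a test function at the node.
So a test function may be multiplied by any polynomial which equals $1$ to high order there.
Put one marked point at infinity, and let the polynomial vanish to high order at all the others.
The identity to be proved then involves only the module at infinity, in which it holds.
The argument is the same for any number of points and over any base ring, so it applies directly to families.

The ingredients have the following sources. Constructing a module inside a dual space goes back to Kazhdan--Lusztig \cite{KL} and
Huang--Lepowsky \cite{HL}, and is the approach to factorization in \cite{Gu} and \cite{GZ}.
The closest relatives of Lemma \ref{lem:cutoff} are due to Li, who clears poles by a polynomial to construct regular representations \cite{L1},
and who uses polynomials to separate evaluation modules from restricted modules over affine Lie algebras \cite{L2}.
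The lemma adapts his device. Our contribution is to show that it does the whole of the difficult step.
The nilpotency argument in Section \ref{sec:finite} is Arakawa's \cite{A}, the reduction of degree in Proposition \ref{prop:coherent} is Nahm's \cite{N},
and the connection, the description of the nodal fiber and the glueing element are those of \cite{TUY} and \cite{NT}.
We prove all of these in the form we need. Apart from textbook algebra, we quote only the basic facts on current Lie algebras, dual modules and
induced modules stated in Section \ref{sec:prelim}, and the local freeness of a coherent module with an integrable connection.

\vskip 1.5ex

Section \ref{sec:prelim} fixes the notation and recalls the regularity condition.
Section \ref{sec:finite} proves a finiteness property of modules, which takes the place of the fermionic property in \cite{NT}.
Section \ref{sec:covacua} contains the cut-off lemma and the computation of covacua of induced modules (Proposition \ref{prop:induced}).
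Section \ref{sec:factorization} states and proves the main theorem (Theorem \ref{th:main}).
Section \ref{sec:category} gives, for completeness, a direct proof that the category of $V$-modules is semisimple,
which is deduced from factorization in \cite{NT}.

\section{Chiral vertex operator algebras and their modules}\label{sec:prelim}

\subsection{Current Lie algebras and modules}

Let $V=\bigoplus_{\Delta\geq0}V_\Delta$ be a chiral vertex operator algebra, that is, a vertex operator algebra over $\C$ with
$V_0=\C\vac$ and $\dim V_\Delta<\infty$. For $v\in V_\Delta$ we write $|v|=\Delta$ and
\[
J(v,s)=\sum_{n}J_n(v)s^{-n-\Delta}=\sum_jv_{(j)}s^{-j-1},\qquad J(v,F)=\operatorname{Res}_{s=0}J(v,s)F(s)\,ds.
\]
The Virasoro vector is $T$, and $T(n)=J_n(T)$. The \textit{current Lie algebra} $\g$ is spanned by symbols $J(v,F)$,
bilinear in $v\in V$ and $F\in\C[s^{\pm1}]$, with the relation and bracket
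\begin{equation}\label{eqn:lie}
J(T(-1)v,F)=-J(v,F'),\qquad [J(u,F),J(v,G)]=\sum_{j\geq0}\frac1{j!}J(u_{(j)}v,F^{(j)}G).
\end{equation}
We write $\g_{\geq k}$ for the span of the $J_n(v)$ with $n\geq k$.

A $\g$-module $X$ is \textit{restricted} if, for each $v\in V$ and $x\in X$, we have $J_n(v)x=0$ for large $n$.
For $u,v\in V$, $r\in\Z$ and Laurent polynomials $F,G$, the following sum then acts on $X$:
\begin{equation}\label{eqn:borcherds}
\begin{split}
\calb(F,G)={}&\sum_{j\geq0}(-1)^j\binom rj\Big(J(u,s^{r-j}F)J(v,s^jG)-(-1)^rJ(v,s^{r-j}G)J(u,s^jF)\Big)\\
&-\sum_{j\geq0}\frac1{j!}J(u_{(r+j)}v,F^{(j)}G).
\end{split}
\end{equation}
The equation $\calb(F,G)=0$ is the Borcherds identity, and its case $F=1$ is the associativity formula.

\begin{definition}
A \textit{weak module} is a restricted $\g$-module on which $J_0(\vac)=1$ and all $\calb(F,G)$ vanish.
A \textit{$V$-module} is a weak module generated by a finite dimensional $\g_{\geq0}$-stable subspace.
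\end{definition}

A $V$-module $M$ is the direct sum of the generalized eigenspaces $M_{(h)}$ of $T(0)$, and the eigenvalues lie in finitely many sets
$h+\Z_{\geq0}$. Measuring from the lowest eigenvalue in each class modulo $\Z$ gives a grading $M=\bigoplus_{d\geq0}M(d)$ in which
$J_n(v)$ lowers the degree by $n$.

\begin{note}
The modules of \cite{NT} are $V$-modules in this sense. For $C_2$-finite $V$ the converse follows from Proposition \ref{prop:finite}.
\end{note}

\subsection{Duality}

The map $v\mapsto v^\theta=e^{T(1)}(-1)^{T(0)}v$ is a linear involution of $V$ which fixes $T$, and
$\theta(J_n(v))=J_{-n}(v^\theta)$ defines an anti-involution of $\g$.
Let $M$ be a $V$-module with all $M(d)$ finite dimensional. Then $M^\dagger=\bigoplus_dM(d)^*$ is a weak module under
\[
\ang{\ell m',m}=\ang{m',\theta(\ell)m}\qquad(\ell\in\g),
\]
and it is simple if $M$ is simple. See \cite[\S\S\,5.2--5.3]{FHL}, and \cite[\S\,2]{HLZ} when $T(0)$ is not diagonalizable.

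\subsection{Zero-mode algebras and regularity}\label{sub:regular}

For a weak module $X$ let $\HW(X)=\{x\in X\mid\g_{\geq1}x=0\}$.
The \textit{zero-mode algebra} of \cite{NT} is $A_0=F^0\calu/(F^0\calu\cap\calu F^1\calu)$.
Here $\calu$ is the completed enveloping algebra of $V$, and $F^k\calu$ consists of the elements which lower the degree by at least $k$.
For an $A_0$-module $W$ put $\Ind W=\calu\otimes_{F^0\calu}W$. We use only the following formal consequences of these definitions.
The algebra $A_0$ is generated by the classes $[J_0(v)]$, and it acts through the operators $J_0(v)$ on every $\HW(X)$.
The weak module $\Ind W$ is generated by its degree zero part $W$, and restriction gives
\begin{equation}\label{eqn:frobenius}
\Hom_\g(\Ind W,X)=\Hom_{A_0}(W,\HW(X))
\end{equation}
for every weak module $X$. The same facts hold for Zhu's algebra and generalized Verma modules \cite{DLM},
and the reader may use these instead.

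\begin{definition}
We say that $V$ is \textit{$C_2$-finite} if the span $C_2(V)$ of all $u_{(-2)}v$ has finite codimension.
We say that $V$ is \textit{regular} (condition III of \cite{NT}) if it is $C_2$-finite, $A_0$ is semisimple,
and $\Ind W$ is simple for every simple $A_0$-module $W$.
\end{definition}

Let $V$ be regular. Since $A_0$ is semisimple and of at most countable dimension over $\C$, we have
$A_0=\bigoplus_{i\in I}\End W_i$ with $I$ finite and $\dim W_i<\infty$. Put $L_i=\Ind W_i$.
The central element $[T(0)]$ acts on $W_i$ by a scalar $h_i$, so $T(0)=h_i+d$ on $L_i(d)$.

\section{Finiteness of $V$-modules}\label{sec:finite}

For a $V$-module $M$ let $C_1(M)$ be the span of the vectors $J_{-n}(v)m$ with $m\in M$ and $n\geq|v|\geq1$.

\begin{proposition}\label{prop:finite}
Let $V$ be $C_2$-finite and let $M$ be a $V$-module. Then $M/C_1(M)$ and all $M(d)$ are finite dimensional.
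\end{proposition}

\begin{proof}
Let $W$ be a finite dimensional $\g_{\geq0}$-stable subspace which generates $M$. Let $G_kM$ be the span of the vectors
$J_{n_1}(v_1)\cdots J_{n_l}(v_l)w$ with $w\in W$ and $\sum|v_j|\leq k$.
Then $J_n(v)$ induces an operator $\bar J_n(v)$ of degree $|v|$ on $\gr^GM$. These operators commute by \eqref{eqn:lie}.
If $\mathfrak S$ is the algebra they generate, then $\gr^GM=\mathfrak SW$.
For $|v|>0$ and $n\geq0$ the operator $\bar J_n(v)$ kills $W$, and is therefore zero. So we may put
$\bar v=\sum_n\bar J_{-n}(v)s^n\in\mathfrak S[[s]]$. The associativity formula for $r=-1$ and $r=-2$ gives
\[
\overline{u_{(-1)}v}=\bar u\,\bar v,\qquad\overline{u_{(-2)}v}=0,
\]
the latter because $|u_{(-2)}v|>|u|+|v|$.

As $V_\Delta\subset C_2(V)$ for large $\Delta$, the second equation shows that $\bar v=0$ for large $|v|$.
The first then shows that $\bar v$ is nilpotent whenever $|v|>0$.
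The coefficients of a nilpotent power series lie in every prime ideal, so they are nilpotent.
Hence the subalgebra $\mathfrak S'$ generated by the $\bar J_{-n}(v)$ with $0<n<|v|$ is generated by finitely many nilpotent elements,
and $\dim\mathfrak S'<\infty$. Now
\[
\gr^GM=\mathfrak S'W+\sum_{n\geq|v|\geq1}\bar J_{-n}(v)\gr^GM,
\]
so $\dim M/C_1(M)\leq\dim\mathfrak S'W<\infty$. Finally $C_1(M)\cap M(d)$ is the sum of the spaces $J_{-n}(V_\Delta)M(d-n)$ with
$1\leq\Delta\leq n\leq d$, and the second assertion follows by induction on $d$.
\end{proof}

From now on $V$ is $C_2$-finite.

\begin{remark}\label{rem:dual}
If $V$ is regular, the $L_i^\dagger$ are a permutation of the $L_i$.
Indeed $L_i^\dagger(0)$ contains some $W_j$, and the map $L_j\to L_i^\dagger$ given by \eqref{eqn:frobenius} is a nonzero map of simple modules.
Moreover $L_i^{\dagger\dagger}=L_i$. Thus the spaces $L_i^\dagger(0)=W_i^*$ form a second complete list of simple $A_0$-modules,
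and $L_i^\dagger=\Ind L_i^\dagger(0)$.
\end{remark}

\section{Covacua and induced modules}\label{sec:covacua}

\subsection{Covacua on two pointed lines}

Take a projective line with coordinate $z$ and distinct marked points $w_a$ $(a\in A)$, and a second one with coordinate $y$ and
distinct marked points $w_b$ $(b\in B)$. The finite sets $A$ and $B$ contain elements $0_A,1_A,\infty_A$ and $0_B,1_B,\infty_B$,
whose points are fixed at $0,1,\infty$. We call the other indices \textit{free}.
Let $R$ be the ring of regular functions on the variety of all such configurations. It is a localization of the polynomial ring in the free $w_c$.
The lines will be joined at $0_A$ and $\infty_B$. We put $t=1/y$ and
\begin{align*}
\bar A&=A\setminus\{0_A\},&A^*&=\bar A\setminus\{\infty_A\},&p_A&=\prod_{a\in A^*}(1-z/w_a),&\Lambda_A&=R[z,p_A^{-1}],\\
\bar B&=B\setminus\{\infty_B\},&B^*&=\bar B\setminus\{0_B\},&p_B&=\prod_{b\in B^*}(1-w_bt),&\Lambda_B&=R[t,p_B^{-1}].
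\end{align*}
The functions with poles only at marked points form the rings $\Lambda_A[z^{-1}]\subset R((z))$ and $\Lambda_B[t^{-1}]\subset R((t))$.

Let a $V$-module $M$ be placed at $a\in A$. For $v\in V_\Delta$ and $f\in\Lambda_A[z^{-1}]$, the form $v\otimes f\,(dz/z)^{1-\Delta}$ acts on
$R\otimes M$ by
\begin{equation}\label{eqn:local}
v[f]_a=\begin{cases}
J\big(v,(w_a+s)^{\Delta-1}f(w_a+s)\big)&(a\neq\infty_A),\\[0.5ex]
-\sum_nc_n\theta(J_n(v))&(a=\infty_A),
\end{cases}
\end{equation}
where $\sum_nc_nz^n$ is the expansion of $f$ at infinity. We extend this linearly in $v$.
By \eqref{eqn:lie}, and because $-\theta$ is an automorphism of $\g$,
\begin{equation}\label{eqn:bracket}
\big[u[z^n]_a,v[f]_a\big]=\sum_{j\geq0}\binom{n+|u|-1}{j}(u_{(j)}v)[z^nf]_a.
\end{equation}
The same formulas, with $y$ in place of $z$, apply to $b\in B$.

Fix $V$-modules $M^c$ for $c\in C=\bar A\sqcup\bar B$. Put $N_A=R\otimes\bigotimes_{a\in\bar A}M^a$ and
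$v[f]_A=\sum_{a\in\bar A}v[f]_a$, and define $N_B$ and $v[f]_B$ in the same way from $\bar B$.

\begin{definition}
Let $X$ be a $V$-module, placed at $0_A$ or at $\infty_B$. The $R$-module of \textit{covacua} $\calv^A(X)$ is the quotient of $N_A\otimes X$
by the images of all $v[f]_A+v[f]_{0_A}$. Likewise $\calv^B(X)$ is the quotient of $N_B\otimes X$ by the images of all $v[f]_B+v[f]_{\infty_B}$.
\end{definition}

To treat both lines at once, let $(\calv,N,s,p,\Lambda,v\ang f)$ stand for either of
\[
(\calv^A,N_A,z,p_A,\Lambda_A,v[f]_A),\qquad(\calv^B,N_B,t,p_B,\Lambda_B,-v^\theta[f]_B).
\]
Since $v[z^n]_{0_A}=J_n(v)$ and $-v^\theta[t^n]_{\infty_B}=J_n(v)$, the relations in $\calv(X)$ are in both cases
\begin{equation}\label{eqn:ward}
v\ang f\nu\otimes x+\sum_nf_n\,\nu\otimes J_n(v)x=0\qquad\Big(\nu\in N,\ x\in X,\ f=\sum_nf_ns^n\in\Lambda[s^{-1}]\Big).
\end{equation}
In both cases we also have the following two properties.

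\vskip 1ex
\noindent
(a) The assignment $J_n(v)\mapsto v\ang{s^n}$ makes $N$ a $\g$-module, and $[u\ang{s^n},v\ang f]$ is of the form $v'\ang{s^nf}$ with $v'\in V$.

\vskip 1ex
\noindent
(b) As a $\g$-module $N=M\otimes E$. Here $M$ is a $V$-module on which $\g$ acts through $-\theta$.
The $R\otimes\g$-module $E$ is killed by $J_0(\vac)$, and for each $v\in V$ and $e\in E$ there is a $k$ such that
$J(v,F)e=0$ for all $F\in p^kR[s^{\pm1}]$.

\vskip 1ex
\noindent
Property (a) follows from \eqref{eqn:lie} and \eqref{eqn:bracket}; on the second line the action $J_n(v)\mapsto v[y^n]_B$ has been composed with $-\theta$.
In (b), $M$ is the module at $s=\infty$, and $E$ is the tensor product of $R$ and the modules at the zeros of $p$.
A function divisible by $p^k$ vanishes to order $k$ at these zeros, so only modes $v'_{(j)}$ with $j\geq k$ act there.
Here $v'$ is $v$ on the first line and $v^\theta$ on the second.

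\subsection{The cut-off lemma}

For an $R$-module $Q$, let $R\otimes\g$ act on $\Hom_R(N,Q)$ by $J_n(v)\varphi=-\varphi\circ v\ang{s^n}$. In terms of (b),
\begin{equation}\label{eqn:action}
(\ell\varphi)(m\otimes e)=\varphi(\theta(\ell)m\otimes e)-\varphi(m\otimes\ell e)\qquad(\ell\in R\otimes\g).
\end{equation}

\begin{lemma}\label{lem:cutoff}
Every restricted $R\otimes\g$-submodule $H$ of $\Hom_R(N,Q)$ is a weak module.
\end{lemma}

\begin{proof}
By \eqref{eqn:action}, $J_0(\vac)$ acts as $1$. Fix $u,v,r$ in \eqref{eqn:borcherds}, monomials $F=s^\alpha$ and $G=s^\beta$,
and vectors $\varphi\in H$, $m\in M$, $e\in E$. For a large integer $k$ put
\[
\chi=\big(1-(1-p)^k\big)^k\in R[s].
\]
Since $p(0)=1$, we have $\chi\equiv1\pmod{s^k}$ and $\chi\equiv0\pmod{p^k}$.

Only finitely many pairs with $\alpha'\geq\alpha$ and $\beta'\geq\beta$ have $\calb(s^{\alpha'},s^{\beta'})\varphi\neq0$.
Indeed, as $H$ is restricted, $u_{(\alpha'+r-j)}v_{(\beta'+j)}\varphi\neq0$ bounds first $\beta'$ and $j$, and then $\alpha'$.
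The products in the other order are treated symmetrically, and in the last sum of \eqref{eqn:borcherds} both $j$ and $\alpha'+\beta'$ are bounded.
So for large $k$ the first congruence gives
\[
\calb(F,G)\varphi=\calb(\chi F,\chi G)\varphi.
\]

Each factor in $\calb(\chi F,\chi G)$ has the form $J(v',F_1)$, where $\chi$ divides $F_1$ and $v'$ is one of the finitely many vectors
$u$, $v$, $u_{(r+j)}v$. By the second congruence and (b), all these factors kill $e$ when $k$ is large.
If $\ell$ and $\ell'$ kill $e$, then \eqref{eqn:action} gives
\[
(\ell\varphi)(m\otimes e)=\varphi(\theta(\ell)m\otimes e),\qquad(\ell\ell'\varphi)(m\otimes e)=\varphi(\theta(\ell')\theta(\ell)m\otimes e).
\]
Therefore
\[
(\calb(F,G)\varphi)(m\otimes e)=\varphi\big(\theta(\calb(\chi F,\chi G))m\otimes e\big),
\]
where $\theta$ is applied termwise and reverses products. The sum $\theta(\calb(\chi F,\chi G))m\in R\otimes M$ is finite,
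because the factor acting first in the $j$-th term lowers the degree by at least $j$ minus a constant.
Its pairing with any $m'\in M^\dagger$ is $\ang{\calb(\chi F,\chi G)m',m}$, which is zero because $M^\dagger$ is a weak module
and $\calb$ is bilinear. Hence this sum is zero, and $\calb(F,G)\varphi=0$.
\end{proof}

\subsection{Covacua of induced modules}

Let $P$ be the quotient of $N$ by the images of all $v\ang f$ with $f\in s\Lambda$. We write $P_A$ and $P_B$ for the two cases.
By (a) the operators $v\ang1$ act on $P$.

\begin{proposition}\label{prop:induced}
The rule $\nu\cdot[J_0(v)]=-v\ang1\nu$ makes $P$ a right $A_0$-module. For every finite dimensional $A_0$-module $W$, the map
$\nu\otimes w\mapsto\nu\otimes w$ is an isomorphism of $R$-modules
\[
P\otimes_{A_0}W\cong\calv(\Ind W).
\]
\end{proposition}

\begin{proof}
Let $H(Q)$ be the set of $\varphi\in\Hom_R(N,Q)$ for which there is a $k$ such that $\varphi\circ v\ang f=0$ for all $v\in V$ and $f\in s^k\Lambda$.
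If $k$ works for $\varphi$, then $k+|n|$ works for $J_n(u)\varphi$ by (a). So $H(Q)$ is a restricted submodule, and it is a weak module by
Lemma \ref{lem:cutoff}. For $f=\sum f_ns^n\in\Lambda[s^{-1}]$ we have $f-\sum_{n<k}f_ns^n\in s^k\Lambda$, and hence
\begin{equation}\label{eqn:cont}
-\varphi\circ v\ang f=\sum_nf_nJ_n(v)\varphi\qquad(\varphi\in H(Q)).
\end{equation}
In particular $\HW(H(Q))=\Hom_R(P,Q)$.

Take $Q=P$. Then $A_0$ acts on $\End_RP$, and its generators act by composition on the right with $-v\ang1$.
Applying this action to $\mathrm{id}_P$ gives an anti-homomorphism $A_0\to\End_RP$, which is the first assertion.
For any $Q$ the action of $A_0$ on $\HW(H(Q))$ is the one induced from $P$, since this is so for the generators.

Now let $X$ be a $V$-module. An $R$-linear map $N\otimes X\to Q$ is a linear map $x\mapsto\varphi_x$ from $X$ to $\Hom_R(N,Q)$.
It respects \eqref{eqn:ward} if and only if $-\varphi_x\circ v\ang f=\sum_nf_n\varphi_{J_n(v)x}$ for all $x$, $v$, $f$.
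This condition makes $x\mapsto\varphi_x$ a map of $\g$-modules, and it forces $\varphi_x\in H(Q)$ because $\g_{\geq k}x=0$ for large $k$.
Conversely every $\g$-module map $X\to H(Q)$ satisfies it, by \eqref{eqn:cont}. Using \eqref{eqn:frobenius} we obtain
\begin{align*}
\Hom_R(\calv(\Ind W),Q)&=\Hom_\g(\Ind W,H(Q))\\
&=\Hom_{A_0}(W,\Hom_R(P,Q))=\Hom_R(P\otimes_{A_0}W,Q).
\end{align*}
The composite is restriction from $N\otimes\Ind W$ to $N\otimes W$. As $Q$ is arbitrary, the second assertion follows.
\end{proof}

\section{Factorization}\label{sec:factorization}

\subsection{The pinching family}

We join the two lines by the equation $z=qy$, that is, $zt=q$. The base of the family and the complement of the marked sections
have the coordinate rings
\[
S=R\big[q,(w_a-qw_b)^{-1}\big],\qquad\Gamma=(\Lambda_A\otimes_R\Lambda_B)\big[(w_a-ztw_b)^{-1}\big],
\]
where $a\in A^*$ and $b\in B^*$. The ring $\Gamma$ is an $S$-algebra through $q=zt$. Since the $w_a$ are units,
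\begin{equation}\label{eqn:modq}
S/q^kS=R[q]/(q^k),\qquad\Gamma/q^k\Gamma=(\Lambda_A\otimes_R\Lambda_B)/(zt)^k.
\end{equation}
The relative dualizing sheaf of $\operatorname{Spec}\Gamma$ is freely generated by $dz/z=dy/y$.
For $f\in\Gamma$ we define $v[f]_A$ by applying \eqref{eqn:local} to $f(z,q/z)$, and $v[f]_B$ by applying it to $f(qy,1/y)$.
The expansions at the points of $C$ have coefficients in $S$. So $v[f]=v[f]_A+v[f]_B$ acts on $S\otimes M_C$, where $M_C=\bigotimes_{c\in C}M^c$.

\begin{definition}
The $S$-module $\calv_C$ is the quotient of $S\otimes M_C$ by the images of all $v[f]$ with $v\in V$ and $f\in\Gamma$.
\end{definition}

\begin{remark}\label{rem:analytic}
In \cite{NT} one works with holomorphic functions on an open set $U$ of $(\operatorname{Spec}S)^{\mathrm{an}}$ and on its divisor $D=\{q=0\}$.
Each of the functions $z$, $t$, $(z-w_a)^{-1}$, $(1-w_bt)^{-1}$ has a simple pole with invertible leading coefficient along one marked section,
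and no other pole. By subtracting principal parts we see that a meromorphic function with poles along the marked sections is,
locally over $U$, an $\calo_U$-linear combination of $1$ and their powers. Hence the sheaf $\calv_U(M_C)$ of \cite{NT} is $\calo_U\otimes_S\calv_C$.
For the same reason the sheaves of covacua over $D$ considered there are obtained from $\calv_C/q\calv_C$, $\calv^A(X)$ and $\calv^B(X)$
by applying $\calo_D\otimes_R-$.
\end{remark}

\subsection{Coherence and the connection}

\begin{proposition}\label{prop:coherent}
The $S$-module $\calv_C$ is finitely generated.
\end{proposition}

\begin{proof}
Let $c\in C$, $v\in V_\Delta$ and $n\geq\Delta\geq1$. According as $c\in A^*$, $c\in B^*$, $c=0_B$ or $c=\infty_A$, consider the operator
\[
v[(z-w_c)^{\Delta-n-1}],\qquad v[(1-w_ct)^{\Delta-n-1}],\qquad v[t^n]\qquad\mbox{or}\qquad v^\theta[z^n].
\]
Its component at $c$ is a unit multiple of $J_{-n}(v)$, plus modes which raise the degree by less than $n$.
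At the other points of $C$ the function is regular, so the components there raise the degree by at most $\Delta-1<n$.
Thus a homogeneous tensor with a factor in $C_1(M^c)$ is equal in $\calv_C$ to a combination of tensors of smaller total degree.
By induction $\calv_C$ is generated by the tensor product of graded complements of the $C_1(M^c)$.
This space is finite dimensional by Proposition \ref{prop:finite}.
\end{proof}

For free $c$ define operators on $S\otimes M_C$ by
\[
\nabla_c=\frac{\partial}{\partial w_c}+T(-1)_c,\qquad
\nabla_q=q\frac{\partial}{\partial q}+T[1]_B=q\frac{\partial}{\partial q}+\sum_{b\in\bar B}\big(w_bT(-1)_b+T(0)_b\big).
\]
They commute with one another, because $[T(0),T(-1)]=T(-1)$.

\begin{lemma}\label{lem:connection}
For $f=f(w,z,t)\in\Gamma$ we have $[\nabla_c,v[f]]=v[\partial f/\partial w_c]$ and $[\nabla_q,v[f]]=v[t\,\partial f/\partial t]$.
Hence $\calv_C$ carries an integrable connection with a logarithmic pole along $q=0$.
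\end{lemma}

\begin{proof}
Differentiating the expansion $F(w_c+s)$ in \eqref{eqn:local} with respect to $w_c$ produces the extra term $J(v,F')$.
It is cancelled by $[T(-1),J(v,F)]=-J(v,F')$. This proves the first formula.
For the second, $q\partial_q$ acts on $f(z,q/z)$ as $t\partial_t$ and on $f(qy,1/y)$ as $z\partial_z$.
By \eqref{eqn:lie} we have $[T[1]_B,v[f]_B]=-v[y\partial_yf]_B$, and $y\partial_y=z\partial_z-t\partial_t$.
\end{proof}

By the same computation the $\nabla_c$ act on $\calv^A(X)\otimes_R\calv^B(X')$ for any $V$-modules $X$ and $X'$.

\subsection{The main theorem}

Let $V$ be regular. Choose a basis $\{e_{d,k}\}_k$ of $L_i(d)$, let $\{e_d^k\}_k$ be the dual basis of $L_i^\dagger(d)$, and put
\[
\Omega_i=\sum_{d\geq0}q^d\sum_ke_{d,k}\otimes e_d^k,\qquad\calf=\bigoplus_{i\in I}\calv^A(L_i)\otimes_R\calv^B(L_i^\dagger).
\]
Using the inclusion $S\subset R[[q]]$, define an $S$-linear map $\Phi:S\otimes M_C\to\calf[[q]]$ by
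$\Phi(\mu)=\sum_i\mu\otimes\Omega_i$ for $\mu\in M_C$. It does not depend on the bases.

\begin{theorem}\label{th:main}
Let $V$ be regular and let $M^c$ $(c\in C)$ be any $V$-modules.

\vskip 1ex
\noindent
{\rm(1)} The constant term of $\Phi$ induces an isomorphism $\calv_C/q\calv_C\cong\calf$.

\vskip 1ex
\noindent
{\rm(2)} The map $\Phi$ induces isomorphisms $\calv_C/q^k\calv_C\cong\calf[[q]]/q^k\calf[[q]]$ for all $k$, and so
$\varprojlim\calv_C/q^k\calv_C\cong\calf[[q]]$. It commutes with the $\nabla_c$, and it takes $\nabla_q$ to the operator which is
$q\partial/\partial q+h_i$ on the $i$-th summand.

\vskip 1ex
\noindent
{\rm(3)} The $S$-module $\calv_C$ is locally free of finite rank.
\end{theorem}

By Remark \ref{rem:analytic}, extension of scalars turns these statements into Theorems 8.4.3, 8.4.5 and 8.4.6 of \cite{NT}.

\begin{note}
In \cite{NT} the compatibility with $\nabla_q$ is written with the term $\sum_bT(0)_b$ moved to the other side of the equation.
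One may also replace each $T(0)_b$ in $\nabla_q$ by the degree operator of $M^b$, which corresponds to rescaling $M^b$ by integral powers of $q$.
This subtracts the same endomorphism of the modules $M^b$ from both sides.
\end{note}

\subsection{Proof of the factorization at the node}

By \eqref{eqn:modq} we have $\Gamma/q\Gamma=R\oplus z\Lambda_A\oplus t\Lambda_B$. When $q=0$, a function in $z\Lambda_A$ acts only on $N_A$,
and a function in $t\Lambda_B$ acts only on $N_B$. Hence
\begin{equation}\label{eqn:node}
\calv_C/q\calv_C=(P_A\otimes_RP_B)\Big/\sum_{v\in V}\big(v[1]_A+v[1]_B\big)(P_A\otimes_RP_B).
\end{equation}
Since $A_0=\bigoplus_iW_i\otimes W_i^*$, every right $A_0$-module $P$ is equal to $\bigoplus_i(P\otimes_{A_0}W_i)\otimes W_i^*$.
Apply this to $P_A$, and apply it to $P_B$ with the list of simple modules in Remark \ref{rem:dual}. Proposition \ref{prop:induced} gives
\[
P_A\cong\bigoplus_i\calv^A(L_i)\otimes W_i^*,\qquad P_B\cong\bigoplus_j\calv^B(L_j^\dagger)\otimes W_j.
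\]
The components of these maps are $\nu\mapsto\sum_k(\nu\otimes e_{0,k})\otimes e_0^k$ and $\nu\mapsto\sum_k(\nu\otimes e_0^k)\otimes e_{0,k}$.

The operator $-v[1]_A$ is the right action of $[J_0(v)]$, so it acts on $W_i^*$ as the transpose of $J_0(v)$.
The operator $v[1]_B$ is the right action of $[J_0(v^\theta)]$. So it acts on $W_j$ as the transpose of the operator $J_0(v^\theta)$ on $L_j^\dagger(0)$,
and this transpose is $J_0(v)$. Therefore \eqref{eqn:node} is
\[
\bigoplus_{i,j}\calv^A(L_i)\otimes_R\calv^B(L_j^\dagger)\otimes(W_i^*\otimes_{A_0}W_j).
\]
The last factor is zero for $i\neq j$, and the pairing identifies it with $\C$ for $i=j$.
The resulting isomorphism with $\calf$ sends $\mu$ to $\sum_i\mu\otimes\Omega_i|_{q=0}$. This proves (1).

\subsection{Proof of the glueing statement}

We first show that $\Phi(v[f]\mu)=0$ for $f\in\Gamma$ and $\mu\in M_C$. It is enough to do so modulo every power of $q$.
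By \eqref{eqn:modq} we may then assume that $f=\alpha(z)\beta(t)$, with $\alpha=\sum_m\alpha_mz^m\in\Lambda_A$ and $\beta=\sum_n\beta_nt^n\in\Lambda_B$.
Expanding in $q$ gives
\[
v[f]_A=\sum_{n\geq0}\beta_nq^n\,v[z^{-n}\alpha]_A,\qquad v[f]_B=\sum_{m\geq0}\alpha_mq^m\,v[t^{-m}\beta]_B.
\]
By the relations in $\calv^A(L_i)$ and $\calv^B(L_i^\dagger)$, the $i$-th component of $\Phi(v[f]\mu)$ is
\[
\sum_{m,n\geq0}\alpha_m\beta_n\,\mu\otimes\Big(q^m\,1\otimes\theta(J_{m-n}(v))-q^nJ_{m-n}(v)\otimes1\Big)\Omega_i.
\]
Regard elements of $L_i\otimes L_i^\dagger$ as operators on $L_i$, so that $\Omega_i$ is $q^d$ on $L_i(d)$.
Then the two terms are $q^m\Omega_i\circ J_{m-n}(v)$ and $q^nJ_{m-n}(v)\circ\Omega_i$, and both equal $q^{n+d}J_{m-n}(v)$ on $L_i(d)$.
In particular both are divisible by $q^{\max(m,n)}$. So the sums converge $q$-adically and cancel, and $\Phi$ factors through $\calv_C$.

For each $k$ the composite
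\[
\calv_C/q\calv_C\xrightarrow{\ q^k\ }q^k\calv_C/q^{k+1}\calv_C\xrightarrow{\ \Phi\ }q^k\calf[[q]]/q^{k+1}\calf[[q]]\cong\calf
\]
is the isomorphism of (1). The first arrow is surjective, so the second is bijective. The isomorphisms in (2) follow by induction on $k$.

The map $\Phi$ commutes with $\nabla_c$ because $\Omega_i$ does not depend on $w_c$.
In $\calv^B(L_i^\dagger)$ we have $T[1]_B\nu\otimes x=\nu\otimes T(0)x$, and $(1\otimes T(0))\Omega_i=(q\partial_q+h_i)\Omega_i$.
Hence $\Phi\circ\nabla_q=(q\partial_q+h_i)\circ\Phi$ on the $i$-th summand. This proves (2).

\subsection{Proof of local freeness}

On a smooth complex variety, a coherent module with an integrable connection is locally free \cite[VI, 1.7]{Bo}.
By Proposition \ref{prop:coherent} and Lemma \ref{lem:connection}, this applies to $\calv_C$ where $q\neq0$.
It also applies to the $R$-module $\calf\cong\calv_C/q\calv_C$, with the connection given by the $\nabla_c$.

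The ring $R[[q]]$ is the $q$-adic completion of the noetherian ring $S$. As $\calv_C$ and $\calf$ are finitely generated, (2) says that
$R[[q]]\otimes_S\calv_C\cong R[[q]]\otimes_R\calf$, and this module is locally free.
The completion is faithfully flat at each maximal ideal of $S$ containing $q$, so $\calv_C$ is free at these ideals as well.
This proves (3), and completes the proof of Theorem \ref{th:main}. \qed

\section{Semisimplicity of the category of $V$-modules}\label{sec:category}

The following result of \cite[\S\,9]{NT} was not used above. That it can be proved without factorization is known
(see \cite{DLTYY} and \cite[Theorem 4.0.10]{DGK3}). We include the usual argument by duality.

\begin{theorem}
Let $V$ be regular. Then every $V$-module is a finite direct sum of the $L_i$, and $\HW$ is an equivalence from the category of $V$-modules
to the category of finite dimensional $A_0$-modules.
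\end{theorem}

\begin{proof}
Every exact sequence $0\to L_i\to X\to L_j\to0$ of $V$-modules splits. Indeed, suppose that $\operatorname{Re}h_j\leq\operatorname{Re}h_i$.
Then $X_{(h_j)}$ is an $A_0$-submodule of $\HW(X)$ which maps onto $W_j$. An $A_0$-linear section extends to a section $L_j\to X$ by \eqref{eqn:frobenius}.
In the other case the same argument splits the dual sequence.

Let $M$ be a $V$-module. The $A_0$-module $\HW(M)$ lies in $\sum_iM_{(h_i)}$, so it is finite dimensional.
The submodule $M_0$ which it generates is a quotient of $\Ind\HW(M)$, and hence a finite direct sum of the $L_i$.
If $M\neq M_0$, then $\HW(M/M_0)\neq0$, so $M/M_0$ contains some $L_j$. By the first paragraph and the additivity of $\operatorname{Ext}^1$,
this $L_j$ lifts to a submodule of $M$ which meets $M_0$ trivially. That is impossible, since the lift is generated by vectors of $\HW(M)$.
Thus $M=M_0$.

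Finally $\HW(L_i)=W_i$, because a nonzero vector of $\HW(L_i)$ of positive degree would generate a proper submodule.
So $\HW$ matches the simple objects of two semisimple categories, and it is an equivalence by Schur's lemma.
\end{proof}

\end{document}
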